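# Optimal Topology for the Flux Response of Tree-Shaped Superconducting Qubit Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact diagonalization has shown that five flux qubits arranged in a cross respond to an applied flux more strongly than five qubits in a line. We address the corresponding optimization problem for $N$ qubits and all connected, loop-free coupling graphs. For any tunneling energy $\Delta$ and inductive coupling energy $J$, we prove that the ground-state susceptibility at the degeneracy point never exceeds $N^2\Delta^{-1}(1+J^2/\Delta^2)^{(N-1)/2}$. The star-shaped array attains this bound asymptotically, up to the factor $J^2/(J^2+\Delta^2)$. For all sufficiently large $N$ the star is the unique optimum, and every other tree loses at least a fixed fraction of its response. The advantage over the linear array is exponential in $N$ at every coupling strength. The proof rests on an inequality, valid for any ferromagnetic network, that bounds the susceptibility of a qubit by the inverse of its overlap-renormalized tunneling energy.

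## 1. Introduction

Superconducting circuits allow both the quantum elements of a device and their interactions to be fixed by design. In a flux qubit [1] the two basis states carry opposite persistent currents, so that an array of such qubits converts a small applied flux into a measurable magnetic signal. This makes the wiring of the array a natural resource for quantum sensing [2].

Settino *et al.* [3] examined this resource by diagonalizing two five-qubit networks. They found that a cross-shaped array generates a larger flux than a linear array with the same components, and attributed the gain to the highly connected central qubit. Their comparison leaves open how the gain scales with size, whether another arrangement does better, and what limits the enhancement.

Here we answer these questions analytically for the zero-temperature linear response of trees, which are the connected networks having the same number of couplers as a linear array. We derive an upper bound valid for every size and coupling strength, determine the asymptotic response of the star (the $N$-qubit version of the cross), and prove that the star outperforms every other tree once $N$ is large enough.

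Sections 2 and 3 introduce the single-qubit quantities and the network model. In Sec. 4 we discuss earlier work and state the results. Section 5 derives the required overlaps and spectral properties, and Sec. 6 turns them into bounds on the magnetic response. Conclusions are drawn in Sec. 7.

## 2. Physics of a Flux Qubit Biased by a Frozen Neighbor

We begin with two elementary systems, which supply all the constants needed later. We write $X,Y,Z$ for the Pauli matrices, with $Z$ proportional to the loop current.

A qubit at its degeneracy point, coupled to a neighbor frozen in the state $|\uparrow\rangle$, has Hamiltonian $-JZ-\Delta X$, with $J,\Delta>0$. Its ground-state energy is $-\Omega$, and

$$
\Omega=\sqrt{J^2+\Delta^2},\qquad w\equiv\langle Z\rangle=\frac{J}{\Omega},\qquad r\equiv\langle X\rangle=\frac{\Delta}{\Omega}.
\tag{1}
$$

Conjugation by $X$ reverses the bias. Thus $r$ is also the overlap between the ground states associated with the two orientations of the neighbor.

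Next, we attach a second qubit, so that $H_2=-hZ_1-JZ_1Z_2-\Delta(X_1+X_2)$. Squaring gives

$$
H_2^2=h^2+J^2+2\Delta^2+2\left(hJZ_2+h\Delta Z_1X_2+\Delta^2X_1X_2\right).
$$

The three operators in parentheses anticommute pairwise. The spectrum of $H_2$ is symmetric, because $H_2$ anticommutes with $Y_1Z_2$. The ground-state energy is therefore $-[h^2+J^2+2\Delta^2+2(h^2\Omega^2+\Delta^4)^{1/2}]^{1/2}$. Differentiating at $h=J$, we obtain

$$
w_1\equiv\langle Z_1\rangle=\frac{J}{S}\sqrt{\frac{\Omega^2+S}{2}},\qquad S=\sqrt{J^2\Omega^2+\Delta^4}.
\tag{2}
$$

Since $S<\Omega^2$, we have $w_1>w$. We quantify this extra polarization through

$$
R(p)=\frac{2\Delta p}{2J+\Delta\sqrt{(1-p)/p}},\qquad
\kappa=\frac1r\,R\!\left(\frac{1+w_1}{2}\right).
\tag{3}
$$

The function $R$ is strictly increasing on $(0,1]$, and substitution gives $R((1+w)/2)=r$. Hence $\kappa>1$ at every coupling. At $J=\Delta$, the ratio used in Ref. [3], $\kappa\simeq1.08$.

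## 3. Tree-Shaped Qubit Networks

We adopt the model of Ref. [3] on a tree $T$ with $N\ge3$ nodes. The Hamiltonian is $H-\epsilon\hat\Phi$, where

$$
H=-\Delta\sum_iX_i-J\sum_{\{i,j\}\in T}Z_iZ_j,\qquad \hat\Phi=\sum_iZ_i .
\tag{4}
$$

In circuit terms, $J=-MI_S^2$ and $\epsilon=I_S(\Phi_{ex}-\Phi_0/2)$, with $M<0$ the mutual inductance and $I_S$ the loop current. The operator $\hat\Phi$ is proportional to the generated flux.

Nodes of degree one are called *leaves*, and $k$ denotes the number of remaining, *internal* nodes. The star is the only tree with $k=1$, while the linear array (LA) has $k=N-2$.

The Hamiltonian $H$ commutes with the parity $\prod_iX_i$. By the Perron–Frobenius theorem in the $Z$ basis, its ground state $\psi_0$ is unique, positive and even. The same theorem, applied to each parity sector in the $X$ basis, shows that the lowest odd state $\psi_1$ is nondegenerate and can be chosen so that

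$$
z_i=\langle\psi_1|Z_i|\psi_0\rangle>0\quad\text{for all } i.
$$

We call $g=E_1-E_0$ the tunnel splitting.

For a parity-odd operator $O$, define the seminorm

$$
\|O\|_*^2=2\langle O\psi_0|(H-E_0)^{-1}|O\psi_0\rangle\le\frac2g\,\|O\psi_0\|^2 .
\tag{5}
$$

The flux response of the network and the local response of qubit $v$ are

$$
\chi_T=\frac{d\langle\hat\Phi\rangle}{d\epsilon}\bigg|_{\epsilon=0}=\|\hat\Phi\|_*^2,\qquad \chi_v=\|Z_v\|_*^2 .
\tag{6}
$$

It is useful to view the network from a selected qubit $v$. Let $K$ be the Hamiltonian of the other qubits when $Z_v$ is frozen at $+1$, shifted so that its ground state $\varphi_0$ has zero energy. We set

$$
P=\prod_{i\ne v}X_i,\qquad m_v=\langle\varphi_0|P|\varphi_0\rangle>0 .
\tag{7}
$$

Thus $m_v$ is the overlap between the ground states of the rest of the network for the two orientations of $v$.

The unitary that applies $P$ when $Z_v=-1$, a transformation of Fulton–Gouterman type [4], acts as

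$$
H\to K-\Delta X_vP+\text{const},\qquad \prod_iX_i\to X_v,\qquad Z_i\to Z_vZ_i\quad(i\neq v),
\tag{8}
$$

and leaves $Z_v$ unchanged.

## 4. Overlap-Limited Topological Enhancement Paradigm

The influence of highly connected nodes on coherent systems has long been recognized in bosonic networks [5]. In sensing, favorable spin graphs have been sought by genetic algorithms for transverse-field estimation [6] and by machine learning for thermometry, where star architectures also emerge [7]. For the Hamiltonian (4), the chain is exactly solvable [8], and explicit gap bounds are known for arbitrary inhomogeneous chains [9]. The critical point of junctions of chains has been determined rigorously [10], and large Cayley trees have recently been studied with tensor networks [11].

The works closest to ours concern the suppression of tunneling by an environment. The estimate $g\approx2\Delta m_v$ is the familiar Franck–Condon renormalization [12], which Ref. [13] applies perturbatively to a spin environment. For star junctions, Monthus [14] obtained by block renormalization a gap formula that reduces to $g\approx2\Delta r^{N-1}$ for arms of length one. The leading expression for the splitting of the star is therefore not new. These approximations, however, do not bound the response of competing networks, and we are not aware of an earlier solution of the optimization problem over trees.

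Our approach is to replace the Franck–Condon estimate by an exact inequality,

$$
\chi_v\le\frac{1}{\Delta\,m_v},
\tag{9}
$$

and then to minimize the overlap over all trees. To state the outcome, let

$$
\Lambda_N=\frac{1}{\Delta r^{N-1}}=\frac1\Delta\left(1+\frac{J^2}{\Delta^2}\right)^{(N-1)/2}.
$$

Throughout, $J,\Delta>0$ are arbitrary but fixed. The positive constants $C$ and $\gamma$, and those implied by $O(\cdot)$, depend only on $J$ and $\Delta$.

**(i) Universal bound.** For every $N\ge3$ and every tree with $k$ internal nodes,

$$
\chi_T\le\kappa^{1-k}N^2\Lambda_N,\qquad g\ge\frac{2\kappa^{k-1}}{N\Lambda_N}.
\tag{10}
$$

**(ii) Response of the star.**

$$
\chi_{\rm star}=w^2N^2\Lambda_N\left[1+O(N^{-1/2})\right],\qquad
g_{\rm star}=\frac{2}{\Lambda_N}\left[1+O\!\left(\frac{\ln N}{N}\right)\right].
\tag{11}
$$

**(iii) Optimality.** Uniformly over all trees other than the star,

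$$
\frac{\chi_T}{\chi_{\rm star}}\le\frac1\kappa+O(N^{-1/2}).
\tag{12}
$$

In particular, there is a size $N_0(J/\Delta)$ beyond which the star is the unique maximizer of the flux response.

## 5. Overlaps and Spectral Properties of Tree-Shaped Arrays

### 5.1 Positivity in a Duplicated Network

We first derive two Griffiths-type inequalities by Ginibre's duplication method [15]. Take two copies of each qubit, mark operators on the second copy with a prime, and use the orthonormal basis

$$
e_{1,2}=\frac{|\uparrow\uparrow\rangle\pm|\downarrow\downarrow\rangle}{\sqrt2},\qquad
e_{3,4}=\frac{|\downarrow\uparrow\rangle\pm|\uparrow\downarrow\rangle}{\sqrt2}.
$$

The operators $(X+X')/2$, $(X-X')/2$, $(Z'+Z)/2$ and $(Z'-Z)/2$ exchange, respectively, the pairs $(e_1,e_3)$, $(e_2,e_4)$, $(e_1,e_2)$ and $(e_3,e_4)$. Each annihilates the other two vectors.

Every polynomial in these operators with nonnegative coefficients thus has nonnegative entries in the product basis. This includes $Z_i'Z_j'\pm Z_iZ_j$, $P$ and $P-P'$.

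Consequently, $e^{-t(K+K')}$ has nonnegative entries, and the same holds for any Hamiltonian with ferromagnetic couplings and nonnegative biases. Applying this operator to the all-up state and letting $t\to\infty$ shows that the duplicated ground state has nonnegative components.

The first consequence is that $\langle Z_v\rangle$ is nondecreasing in each coupling $J_{ij}$. Indeed, perturbation theory gives

$$
\frac{\partial\langle Z_v\rangle}{\partial J_{ij}}
=\int_0^\infty\!dt\,\big\langle (Z_v'-Z_v)\,e^{-t\mathcal H}\,(Z_i'Z_j'-Z_iZ_j)\big\rangle\ge0,
\tag{13}
$$

where $\mathcal H$ is the duplicated Hamiltonian measured from its ground-state energy.

For the second consequence, let $\mathcal C$ be the set of vectors $\alpha$ such that $\alpha\otimes\varphi_0$ has nonnegative components. This closed convex cone contains $\varphi_0$ and is invariant under $P$. It is also invariant under $e^{-tK}$, because $K\varphi_0=0$. Taking the matrix element of $P-P'$ between $\alpha\otimes\varphi_0$ and $\beta\otimes\varphi_0$, we find

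$$
\langle\alpha|P|\beta\rangle\ge m_v\langle\alpha|\beta\rangle\qquad(\alpha,\beta\in\mathcal C).
\tag{14}
$$

Finally, consider the ground state $|\uparrow\rangle\varphi_\uparrow+|\downarrow\rangle\varphi_\downarrow$ of $K-hZ_v-\Delta X_vP$. It is the normalized limit of the imaginary-time evolution of $|\uparrow\rangle\varphi_0$. Every term of the Dyson series in $\Delta$ preserves $\mathcal C$, so both $\varphi_\uparrow$ and $\varphi_\downarrow$ belong to $\mathcal C$.

### 5.2 Overlap of an Arbitrary Tree

Root the tree at $v$. For $c\neq v$, consider the branch formed by $c$ and its descendants, with the bias $-JZ_c$ produced by its frozen parent. Let $\mu_c$ be the ground-state expectation value of the parity of this branch. Freezing $v$ decouples its branches, so $m_v$ is the product of $\mu_c$ over the children $c$ of $v$.

We apply the transformation (8) within the branch, selecting the qubit $c$. The relevant overlap is then $m=\prod_{c'}\mu_{c'}$, the product running over the children of $c$.

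Let $-\eta$ be the ground-state energy of $K-JZ_c-\Delta X_cP$, and put $A=K+J+\eta$. The variational principle gives $\eta\ge J$. Hence $A>0$, and $A^{-1}=\int_0^\infty e^{-tA}dt$ preserves $\mathcal C$. The eigenvalue equations are

$$
A\varphi_\downarrow=\Delta P\varphi_\uparrow,\qquad
A\varphi_\uparrow=2J\varphi_\uparrow+\Delta P\varphi_\downarrow .
$$

Set $p=\|\varphi_\uparrow\|^2=(1+\langle Z_c\rangle)/2$. The first equation, Eq. (14) and the Cauchy–Schwarz inequality give

$$
\mu_c=2\langle\varphi_\uparrow|\varphi_\downarrow\rangle
=2\Delta\langle A^{-1}\varphi_\uparrow|P|\varphi_\uparrow\rangle
\ge2\Delta m\,\langle\varphi_\uparrow|A^{-1}|\varphi_\uparrow\rangle
\ge\frac{2\Delta m\,p^2}{\langle\varphi_\uparrow|A|\varphi_\uparrow\rangle}.
$$

By the second equation, the denominator is at most $2Jp+\Delta\sqrt{p(1-p)}$. Therefore

$$
\mu_c\ge R(p)\prod_{c'}\mu_{c'} .
\tag{15}
$$

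If $c$ is a leaf, then $\mu_c=r$. Otherwise, we switch off all couplings in the branch except the one joining $c$ to one child. Equations (2) and (13) then give $p\ge(1+w_1)/2$, and so $R(p)\ge\kappa r$.

At least $k-1$ nodes other than the root are internal. Iterating Eq. (15), we conclude that

$$
m_v\ge\kappa^{k-1}r^{N-1}\qquad\text{for every node } v.
\tag{16}
$$

Equality holds at the center of the star, which thus has the smallest possible overlap for every $N$.

### 5.3 Tunnel Splitting of the Star-Shaped Array

We now select the center $v$ of a star with $n=N-1$ leaves, so that $K=\sum_\ell(\Omega-JZ_\ell-\Delta X_\ell)$. For $|\lambda|\le2\Delta$, let $\varphi_\lambda$ be the ground state of $K-\lambda P$ and $-\eta$ its energy, so that $|\eta|\le|\lambda|$. The parity sectors correspond to $\lambda=\pm\Delta$. Labeling them by $\pm$, we have $g=\eta_+-\eta_-$.

Since $g$ is exponentially small, separate estimates of the two energies are insufficient. We use instead a polynomial representation, similar to the Bargmann representation of the Rabi model [16]. In what follows $n$ is large.

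Let $|\pm\rangle$ be the eigenstates of $X$, and define

$$
\Psi(x)=\big(\langle+|+x\langle-|\big)^{\otimes n}|\varphi_\lambda\rangle .
$$

By the Perron–Frobenius theorem in the $X$ basis, $\Psi$ is a polynomial of degree $n$ with positive coefficients. In this representation, $\sum_\ell X_\ell$ acts as $n-2x\partial_x$ and $\sum_\ell Z_\ell$ as $nx+(1-x^2)\partial_x$. The operator $P$ acts as the reflection $x\to-x$, which we denote by a tilde. Introduce

$$
x_0=\frac{\Omega-\Delta}{J}\in(0,1),\qquad a(x)=J(x_0-x)\left(x+\frac1{x_0}\right),\qquad b(x)=a(-x).
$$

The eigenvalue equation and its reflection read

$$
a\Psi'=[nJ(x_0-x)+\eta]\Psi-\lambda\tilde\Psi,\qquad
b\tilde\Psi'=-[nJ(x_0+x)+\eta]\tilde\Psi+\lambda\Psi,
\tag{17}
$$

where primes now denote derivatives. We work on $[0,x_0]$, where $b$ is bounded away from zero, and write $I=[x_0/2,x_0]$.

*Estimates within one sector.* The second equation in (17) has a damping rate of at least $\gamma n$, and $\Psi$ is positive and increasing. Variation of constants therefore gives, for $\rho=\tilde\Psi/\Psi$,

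$$
|\rho(x)|\le e^{-\gamma nx}+\frac Cn,\qquad |\eta|=|\lambda\rho(x_0)|\le\frac Cn .
\tag{18}
$$

Here $\eta=\lambda\rho(x_0)$ is the first equation in (17) at $x=x_0$. On $I$, Eqs. (17) and (18) give $|\tilde\Psi'|\le C\Psi$. Since also $0\le\Psi'/\Psi\le n/x$, we have $|\rho'|\le C$ on $I$.

Let $W$ be proportional to $\Psi(x)/(1+x_0x)^n$, normalized by $W(x_0)=1$, and let

$$
q(x)=\left(\frac{1-x_0x}{1+x_0x}\right)^n .
$$

The function $q$ decreases from $q(0)=1$ to $q(x_0)=r^n$, and $q\tilde W=\rho W$. Equation (17) becomes

$$
aW'=\eta W-\lambda q\tilde W,\qquad b\tilde W'=-\eta\tilde W+\lambda W/q .
\tag{19}
$$

In particular, $(\ln W)'=\lambda[\rho(x_0)-\rho(x)]/a(x)$. Its modulus is at most $C(e^{-\gamma nx}+1/n)$ outside $I$, and at most $C\min\{1,[n(x_0-x)]^{-1}\}$ on $I$. Integration yields

$$
W=1+O(\ln n/n)\ \text{ on }[0,x_0],\qquad |W'|\le C\ \text{ on } I.
\tag{20}
$$

*Difference between the sectors.* Define

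$$
D=\tilde W_+W_-+\tilde W_-W_+,\qquad
F=\tilde W_+W_--\tilde W_-W_+=\frac{(\rho_+-\rho_-)W_+W_-}{q}.
$$

The relations $\eta_\pm=\pm\Delta\rho_\pm(x_0)$ give the exact identity

$$
g=\Delta r^nD(x_0).
\tag{21}
$$

When $D$ is differentiated using Eq. (19), the terms containing $q$ cancel. With $\bar\eta=(\eta_++\eta_-)/2$, the result is

$$
D'=\frac{\bar\eta D-gF/2}{a}-\frac{\bar\eta D+gF/2}{b}.
\tag{22}
$$

Let $D_*=\max_{[0,x_0]}|D|$. By Eq. (21), $g/q\le\Delta D_*r^n/q$. The ratio $r^n/q$ is at most one, and is exponentially small outside $I$. The estimates on $\rho$ and $W$, together with $|q'/q|\le Cn$, then imply

$$
g|F|\le CD_*/n\ \text{ on }[0,x_0],\qquad g|F'|\le CD_*\ \text{ on } I .
$$

The first bound and Eq. (22) give $|D'|\le CD_*/[n(x_0-x)]$.

Because $D$ is smooth, the first numerator in Eq. (22) vanishes at $x_0$. The mean value theorem therefore gives $\max_I|D'|\le C(n^{-1}\max_I|D'|+D_*)$, so $|D'|\le CD_*$ on $I$.

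Integrating the smaller of these two bounds shows that $|D(x)-D(0)|\le CD_*\ln n/n$ throughout $[0,x_0]$. Since $D(0)=2W_+(0)W_-(0)$, Eqs. (20) and (21) give

$$
g_{\rm star}=2\Delta r^n\left[1+O(\ln n/n)\right].
\tag{23}
$$

*Transition amplitude.* Equation (18) with $\lambda=\pm2\Delta$ states that $K\mp2\Delta P\ge-C/n$. Writing $K=2(K\mp\Delta P)-(K\mp2\Delta P)$, we obtain $\langle\varphi_\pm|K|\varphi_\pm\rangle\le C/n$. The gap of $K$ is $2\Omega$, so $\|\varphi_\pm-\varphi_0\|=O(n^{-1/2})$. By Eq. (8),

$$
\langle\psi_1|\hat\Phi|\psi_0\rangle=\Big\langle\varphi_-\Big|\,1+\sum_\ell Z_\ell\,\Big|\varphi_+\Big\rangle=wN+O(\sqrt N).
$$

Keeping only this transition in the spectral sum for $\chi$, we find

$$
\chi_{\rm star}\ge w^2N^2\Lambda_N\left(1-CN^{-1/2}\right).
\tag{24}
$$

## 6. Static Magnetic Response of a Tree-Shaped Network

### 6.1 Local Response of a Qubit in a Network

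We now prove Eq. (9). The argument uses the correspondence between maxima and points of increase that is familiar for symmetric random walks [17]. Here the walk has correlated increments, and Eq. (14) takes the place of its reflection symmetry.

Let $\xi(t)$ be the stationary Markov chain on current configurations with transition probabilities

$$
\langle\xi|e^{-t(H-E_0)}|\xi'\rangle\,\frac{\psi_0(\xi')}{\psi_0(\xi)} .
$$

It is irreducible and reversible, with stationary law $\psi_0^2$. Put $y(t)=\int_0^t\xi_v(t')\,dt'$. The variable $\xi_v$ has zero mean, and

$$
2\int_0^\infty\mathbb E[\xi_v(0)\xi_v(t)]\,dt=\chi_v .
$$

By the functional central limit theorem for reversible chains [18], $y(\tau\,\cdot)/\sqrt\tau$ converges in law, as $\tau\to\infty$, to $\sqrt{\chi_v}$ times a standard Brownian motion. Fatou's lemma gives

$$
\liminf_{\tau\to\infty}\tau^{-1/2}\,\mathbb E\max_{[0,\tau]}y\ \ge\ \sqrt{2\chi_v/\pi}.
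\tag{25}
$$

In the frame (8), the ground state is $|+\rangle\varphi$, where $\varphi\in\mathcal C$ is the ground state of $K-\Delta P$, with energy $-\eta$. The probability density that $\xi_v$ starts from a given value and flips in $[0,\tau]$ exactly at $t_1<\dots<t_j$ is

$$
\tfrac12\,e^{-\eta\tau}\Delta^j\,
\langle\varphi|e^{-t_1K}Pe^{-(t_2-t_1)K}P\cdots Pe^{-(\tau-t_j)K}|\varphi\rangle .
$$

By Eq. (14), inserting one more flip at any time multiplies this density by at least $\Delta m_v$.

Call $t\in(0,\tau)$ a *point of increase* if $y<y(t)$ on $[0,t)$ and $y>y(t)$ on $(t,\tau]$. Inserting a flip at such a point reverses all later increments of $y$, and produces a path whose unique maximum is at $t$. Both $t$ and the original path can be recovered from the new path. The map is thus injective, and it preserves Lebesgue measure on the flip times. Since the total probability is one,

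$$
\Delta m_v\int_0^\tau\mathbb P(t\text{ is a point of increase})\,dt\le1 .
\tag{26}
$$

Let $\pi_t(\xi)$ be the probability that $y>0$ on $(0,t]$ when the chain starts from $\xi$. By reversibility and the Markov property, the integrand in Eq. (26) equals $\mathbb E[\pi_t\pi_{\tau-t}]$. Set $f_s=\int_0^\infty e^{-st}\pi_t\,dt$. A Laplace transform in $\tau$ yields

$$
\frac1s\ \ge\ \Delta m_v\,\mathbb E[f_s^2]\ \ge\ 2\Delta m_v\,(\mathbb Ef_s)^2 .
\tag{27}
$$

The last step is the Cauchy–Schwarz inequality, since $f_s$ vanishes outside the event $\xi_v=+1$, which has probability $1/2$.

The slope of $y$ is $\pm1$, so its maximum equals the total time it spends setting new records. By time reversal, $\mathbb E\max_{[0,\tau]}y=\int_0^\tau\mathbb E\pi_t\,dt$. Hence

$$
\mathbb Ef_s=s\int_0^\infty e^{-s\tau}\,\mathbb E\max_{[0,\tau]}y\;d\tau ,
$$

and Eq. (25) implies $\liminf_{s\to0}\sqrt s\,\mathbb Ef_s\ge\sqrt{\chi_v/2}$. Substitution in Eq. (27) gives $\Delta m_v\chi_v\le1$, which is Eq. (9).

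The absence of loops was not used, so this inequality holds for every finite ferromagnetic network. Its constant is optimal, since an isolated qubit has $m_v=1$ and $\chi_v=1/\Delta$.

### 6.2 Response of the Whole Array

Equations (9) and (16) give

$$
\chi_v\le\kappa^{1-k}\Lambda_N\qquad\text{for every node } v.
\tag{28}
$$

The triangle inequality for $\|\cdot\|_*$ now proves the first part of Eq. (10).

For the second part we use Simon's inequality [19]. It states that in a zero-field Ising ferromagnet with pair interactions, if a set of sites $\Sigma$ meets every path of bonds from $i$ to $j$, then

$$
\langle s_is_j\rangle\le\sum_{u\in\Sigma}\langle s_is_u\rangle\langle s_us_j\rangle .
$$

The Trotter discretization of $e^{-\tau H}$, with free boundary conditions in time, is such a ferromagnet, and each time slice is a separating set. Taking the continuum limit and then $\tau\to\infty$, we obtain

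$$
G_{ij}(2t)\le\sum_vG_{iv}(t)\,G_{vj}(t),\qquad
G_{ij}(t)=\langle\psi_0|Z_ie^{-t(H-E_0)}Z_j|\psi_0\rangle .
$$

As $t\to\infty$, $e^{gt}G_{ij}(t)\to z_iz_j>0$, so $\sum_vz_v^2\ge1$. Since $\chi_v\ge2z_v^2/g$,

$$
\frac2g\le\sum_v\chi_v\le\kappa^{1-k}N\Lambda_N .
\tag{29}
$$

This completes the proof of result (i).

### 6.3 Response of the Star and of Other Trees: A Comparison

The bounds (10) and (24) differ by the factor $w^2$, which reflects the incomplete polarization of the leaves. To identify the optimum, we must recover this factor in the upper bound.

For a leaf $\ell$ attached to the internal node $u$, put $\theta_\ell=wZ_uZ_\ell+rX_\ell$. Then $\theta_\ell^2=1$, and the terms of $H$ involving $\ell$ sum to $-\Omega\theta_\ell$. A direct calculation gives $[H,[H,Z_\ell]]=4\Delta^2Z_\ell-4\Delta JZ_uX_\ell$, and therefore

$$
Z_\ell=wZ_u\theta_\ell+\frac{[H,[H,Z_\ell]]}{4\Omega^2}.
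$$

Let $n_u$ be the number of leaves attached to $u$, and let $\mathcal N_u=\sum_\ell(1-\theta_\ell)/2$ count their excitations. Writing $\hat\Phi_L$ for the sum of $Z_\ell$ over all leaves, we obtain

$$
\hat\Phi=\sum_{u\ \rm internal}\Big[(1+wn_u)Z_u-2wZ_u\mathcal N_u\Big]+\frac{[H,[H,\hat\Phi_L]]}{4\Omega^2}.
\tag{30}
$$

Few leaves are excited in the ground state. To see this, let $E^{(u)}$ be the lowest eigenvalue of $H+\Delta X_u$, so that $|E_0-E^{(u)}|\le\Delta$. In each sector of fixed $Z_u$, this operator decouples the leaves of $u$ from the remaining qubits. Thus $H+\Delta X_u-E^{(u)}$ is the sum of $2\Omega\mathcal N_u$ and a nonnegative operator commuting with $\mathcal N_u$. It follows that

$$
2\Omega\|\mathcal N_u\psi_0\|\le\|(E_0-E^{(u)}+\Delta X_u)\psi_0\|\le2\Delta .
$$

Equations (5) and (29) now give $\|Z_u\mathcal N_u\|_*^2\le\kappa^{1-k}N\Lambda_N$.

The last term of Eq. (30) is only polynomially large, because

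$$
\|[H,[H,\hat\Phi_L]]\|_*^2=2\langle\hat\Phi_L\psi_0|(H-E_0)^3|\hat\Phi_L\psi_0\rangle\le CN^5 .
$$

Using Eq. (28) for the terms proportional to $Z_u$, we arrive at

$$
\sqrt{\chi_T}\le\big(wN+k+2k\sqrt N\big)\,\kappa^{(1-k)/2}\sqrt{\Lambda_N}+CN^{5/2}.
$$

The product $k\kappa^{(1-k)/2}$ is bounded in $k$, and $\Lambda_N$ grows exponentially. Hence, uniformly over all trees,

$$
\chi_T\le w^2N^2\Lambda_N\left(\kappa^{(1-k)/2}+CN^{-1/2}\right)^2 .
\tag{31}
$$

For $k=1$, this matches Eq. (24) and, with Eq. (23), proves result (ii). For $k\ge2$, dividing by Eq. (24) proves result (iii).

The comparison with the linear array can be made explicit. Its splitting is twice the smallest singular value of the $N\times N$ bidiagonal matrix $B$ with diagonal entries $\Delta$ and off-diagonal entries $J$ [8, 9]. Since $\|B^{-1}\|\le\sum_{j=0}^{N-1}J^j/\Delta^{j+1}$, Eq. (5) gives $\chi_{\rm LA}\le N^3\Delta^{-1}\max(1,J/\Delta)^{N-1}$. Therefore

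$$
\frac{\chi_{\rm star}}{\chi_{\rm LA}}\ge\frac{w^2}{N}\left(\frac{\Omega}{\max(J,\Delta)}\right)^{N-1}\left(1-CN^{-1/2}\right).
\tag{32}
$$

The enhancement is exponential at every coupling. For $J=\Delta$, it is asymptotically at least $2^{(N-3)/2}/N$.

### 6.4 Response of Constrained, Disordered and Biased Arrays

A physical layout may limit the number of neighbors of each qubit. If no degree exceeds four, as in the cross, the identity $\sum_i(d_i-1)=N-2$ for the degrees $d_i$ implies $k\ge(N-2)/3$. By Eqs. (10) and (11), every such tree falls exponentially short of the star.

The arguments leading to Eqs. (9) and (15) do not require identical components. For arbitrary positive parameters, let $J_c$ be the coupling on the first link of the path from $c$ to $v$. By Eq. (13), the polarization of $c$ in its branch is at least that of a single qubit with bias $J_c$. We thus obtain, for every realization of disorder,

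$$
\chi_v\le\frac1{\Delta_v}\prod_{c\ne v}\sqrt{1+\frac{J_c^2}{\Delta_c^2}} .
\tag{33}
$$

Finally, the restriction to small bias is essential. For a uniform tree at fixed $N$ and large $\epsilon$, nondegenerate perturbation theory about the all-up state gives a convergent expansion in $1/\epsilon$,

$$
E_0(\epsilon)=-N\epsilon-(N-1)J-\sum_i\frac{\Delta^2}{2(\epsilon+Jd_i)}+\frac{N\Delta^4}{8\epsilon^3}+O(\epsilon^{-4}),
$$

where the remainder may depend on $N$. All trees have the same $\sum_id_i$. The sum $\sum_id_i^2$ equals $N(N-1)$ for the star and $4N-6$ for the linear array. From $\langle\hat\Phi\rangle=-dE_0/d\epsilon$,

$$
\langle\hat\Phi\rangle_{\rm star}-\langle\hat\Phi\rangle_{\rm LA}
=-\frac{3\Delta^2J^2(N-2)(N-3)}{2\epsilon^4}+O(\epsilon^{-5}).
\tag{34}
$$

Within the two-level model, the ordering therefore reverses at large bias for every $N\ge4$, including the five-qubit arrays of Ref. [3].

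## 7. Conclusions

We have shown that the enhancement reported for the five-qubit cross extends to an extremal property of star-shaped networks. At every coupling strength and for all sufficiently large $N$, the star has a larger zero-bias flux response than any other tree, by at least a fixed factor. Its gain over the linear array is exponential. The bound (10), valid at every size, shows that no loop-free design can achieve a faster growth. Both facts follow from the same mechanism: the response is limited by a ground-state overlap, and each additional internal node raises the lower bound on that overlap by the factor $\kappa$.

These results concern equilibrium at zero temperature, with a fixed coupling energy per link. The large response comes with an exponentially small splitting, which restricts the operating temperature and the bandwidth. Since $|\langle\hat\Phi\rangle|\le N$, the linear range is also at most of order $N/\chi_T$. We therefore make no claim of an exponential gain in sensitivity per unit time.

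We have not evaluated the threshold $N_0$, and whether the star is optimal at every size remains open. For networks with loops, Eq. (9) continues to hold, so a lower bound on their overlaps would immediately limit their response as well.
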